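# Wang's gluing theorem for monopole Floer homology, without counting monopoles in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the monopole Floer homology of 3-manifolds with toroidal boundary turns gluing into tensor product, naturally, associatively and unitally. His proof uses the value of the relative Seiberg–Witten invariant of $D^2\times T^2$. We prove the full theorem without evaluating any four-dimensional invariant. Beyond the construction of the Floer functor, the proof needs one Weitzenböck identity on a flat 3-manifold, and linear algebra in a one-dimensional vector space.

## 1. Previous work and what is new

The theorem below is due to Wang [W3, §2.3]. To my knowledge, his is the only proof in the literature. It adapts Floer's excision argument [BD], in the monopole version of Kronheimer and Mrowka [KM2], and has three ingredients besides the Floer functor.

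1. Taubes's results on monopoles over $T^3$ and $\mathbb R\times T^2$ [T].
2. The formula $(t-t^{-1})^{-1}$ for the relative invariant of $D^2\times T^2$. It is taken from [KM1, §38.2] and carried over from exact to non-exact perturbations. It is used both to invert the gluing map and to normalize it.
3. A proof that this normalization is compatible with units. This uses a symmetry of a particular cobordism, and the fact that $x^2=1$ implies $x=1$ in characteristic 2.

The proof given here keeps the excision cobordism. It eliminates ingredients 2 and 3, and replaces ingredient 1 by a short direct calculation.

Excision compares a tube with a pair of discs. Previously one computed the invariant of the discs. We observe that the invariant of the *tube* is nonzero for a formal reason, and that this suffices (§4). One argument then gives both a left and a right inverse. The normalizing constant is defined by the unit axiom and never has to be known (§5). The facts needed about $T^3$ and $\mathbb R\times T^2$, including nondegeneracy, all follow from a single identity (§3).

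Several ideas are borrowed. The comparison of a tube with two discs is Floer's. Deducing invertibility formally from a one-dimensional state space follows Freed–Teleman and Schommer-Pries [SP]. Treating a unit as a cancellable idempotent is due to Saavedra (see [Ko]), and is also one step of Wang's argument. The reflection used in §3 is Witten's trick for Kähler surfaces [Wi]. We use no theorem from these sources. From [W3] we take only the setting and the statement.

## 2. Setting and statement

Let $\mathcal R$ be the Novikov field over $\mathbb F_2$. The forms $\lambda,\mu,\omega$ below are imaginary-valued.

### The bicategory

We recall the bicategory $\mathbf T$ of [W3, §2.2].

An object, or *$T$-surface*, is a nonempty finite union $\Sigma$ of oriented flat tori, with a parallel 1-form $\lambda$ and a parallel 2-form $\mu$. On every component we require
$$\lambda\neq0,\qquad 0<\Big|\int\mu\,\Big|<2\pi .$$

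A *1-cell* $Y:\Sigma_1\to\Sigma_2$ is a compact oriented Riemannian 3-manifold with parametrized boundary $(-\Sigma_1)\sqcup\Sigma_2$, equipped with a closed 2-form $\omega$ and admissible perturbations. It has isometric collars $[-1,1)_s\times\Sigma_1$ and $(-1,1]_s\times\Sigma_2$, which may overlap. On these, $\omega=\mu_i+ds\wedge\lambda_i$. Every component of $Y$ meets both $\Sigma_1$ and $\Sigma_2$, and the cohomology class of $(*\lambda_1,*\lambda_2)$ extends over $Y$.

A *2-cell* is a *strict cobordism*. This is a cobordism $X$ with corners and without closed components, which is a product on the boundary collars. It carries a closed 2-form $\omega_X$ that extends the forms on its two ends and equals $\mu_i+ds\wedge\lambda_i$ on the collars. A strict cobordism is considered unchanged by diffeomorphisms fixing the boundary. It is also unchanged by replacing $\omega_X$ with $\omega_X+db$, where $b$ is compactly supported in the interior.

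The horizontal composite $YY'$ is formed by cutting the two adjoining collars at $s=0$, discarding their outer halves, and gluing. The composite $XX'$ of 2-cells is formed in the same way. The associator $a:Y(Y'Y'')\to(YY')Y''$ is the product cobordism, since its two ends differ only in their perturbations. The unit is $e=e_\Sigma=[-1,1]\times\Sigma$, with the form $\mu+ds\wedge\lambda$ and zero perturbation. By convention $Ye=Y=eY$.

### The Floer functor

For a spin$^c$ connection $B$ and a spinor $\Psi$, put $f=\frac12F_{B^t}$. Define an imaginary 2-form $\tau(\Psi)$ by $\rho(\tau(\Psi))=(\Psi\Psi^*)_0$, where $\rho$ is Clifford multiplication. The three-dimensional Seiberg–Witten equations are
$$f=\tau(\Psi)+\omega,\qquad D_B\Psi=0. \tag{1}$$
The periods of $f$ lie in $2\pi i\mathbb Z$, because $c_1$ is even on an oriented 3-manifold.

On $\mathbb R\times T^2$ or $T^3$, with a flat metric and a parallel form $\omega\ne0$, there is a *constant solution* $(B_*,\Psi_*)$. Here $B_*$ is the trivial connection on the trivial spinor bundle $S_*$, and $\Psi_*$ is a constant spinor with $\tau(\Psi_*)=-\omega$. On a manifold with boundary one attaches cylindrical ends, and considers configurations that differ there from $(B_*,\Psi_*)$ by $L^2_k$ terms, with $k$ large.

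A closed 3-manifold with a closed 2-form $\omega$ is *non-balanced* if $[\omega]\neq[f]$ for every spin$^c$ structure. This holds whenever $\omega$ has a period outside $2\pi i\mathbb Z$. By a *decorated 3-manifold* we mean a finite disjoint union of connected manifolds, each of which either has boundary data as above or is closed and non-balanced.

Our background is the construction of the theory.

> **(F)** Monopole Floer homology, summed over all (relative) spin$^c$ structures, is a functor $H$ from decorated 3-manifolds and strict cobordisms to finite-dimensional $\mathcal R$-vector spaces. It takes disjoint unions to tensor products, and $H(\emptyset)=\mathcal R$. The complex computing $H(M)$ has one generator for each gauge class of solutions to (1), after an admissible perturbation.

See [W2, §§1.2–1.4] for manifolds with boundary, and [KM1, §§24–26, 29–30] for closed manifolds. These references phrase functoriality for connected 3-manifolds. The analysis treats the ends one at a time, so in the absence of reducible solutions one handles several components by tensoring their complexes; see [KM2, §2.5]. There are no reducibles here, because $\Psi_*\ne0$ and closed components are non-balanced.

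Wang's proof rests on (F) in this same form: his 1-cells can be disconnected, and he stretches strict cobordisms along $S^1\times\Sigma$. Note that (F) concerns only the gluing of 4-manifolds. It says nothing about gluing 3-manifolds along surfaces.

### The theorem

**Theorem (Wang).** *The functors $H$ on the categories $\mathbf T(\Sigma_1,\Sigma_2)$ form a 2-functor from $\mathbf T$ to finite-dimensional $\mathcal R$-vector spaces under tensor product. That is, there are canonical isomorphisms*
$$\alpha_{Y,Y'}:H(Y)\otimes H(Y')\to H(YY'),\qquad \iota_\Sigma:H(e_\Sigma)\to\mathcal R$$
*with the following properties.*

* **Naturality.** $H(XX')\circ\alpha=\alpha\circ(H(X)\otimes H(X'))$ *for all horizontally composable 2-cells $X,X'$.*
* **Associativity.** $\alpha\circ(\alpha\otimes1)=H(a)\circ\alpha\circ(1\otimes\alpha)$.
* **Units.** $\alpha_{Y,e}=1\otimes\iota$ *and* $\alpha_{e,Y}=\iota\otimes1$.

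*The same holds when the outermost surfaces are allowed to be empty, so that the glued manifold may be closed.*

These are the assertions (G1)–(G4) of [W3], together with the closed case. A closed component created by gluing contains a component of a $T$-surface, so it is non-balanced.

## 3. Two one-dimensional spaces

Fix a $T$-surface $\Sigma$. Let $T$ denote $S^1\times\Sigma$ with the form $\omega=\mu$. It is non-balanced.

**Lemma.** *Both $H(T)$ and $H(e_\Sigma)$ are one-dimensional. The latter is generated by the class $v$ of the constant solution.*

*Proof.* By (F) we may assume that $\Sigma$ is connected. We work on $S^1\times\Sigma$ or $\mathbb R\times\Sigma$, with the flat product metric and an arbitrary (relative) spin$^c$ structure. In both cases $\omega$ is parallel and nonzero.

The Weitzenböck formula is $D_B^2=\nabla_B^*\nabla_B+\rho(f)$, and $\langle\rho(f)\Psi,\Psi\rangle=2\langle f,\tau(\Psi)\rangle$ pointwise. Expanding squares and integrating gives, for every configuration,
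$$\|D_B\Psi\|^2+\|f-\tau(\Psi)-\omega\|^2=\|\nabla_B\Psi\|^2+\|\tau(\Psi)+\omega\|^2+\|f\|^2-2\int\langle f,\omega\rangle . \tag{2}$$
On $\mathbb R\times\Sigma$ we integrate over $|s|\le N$ and let $N\to\infty$. The boundary terms are bounded by a multiple of $\int_{|s|=N}|\Psi||\nabla_B\Psi|$, which tends to zero.

*Step 1: on $S^1\times\Sigma$, every solution has $f=0$.* Put $r=\int_\Sigma f\big/\int_\Sigma\mu$. As $f$ is closed, $\int\langle f,\mu\rangle=r\|\mu\|^2$. By Cauchy–Schwarz, (1) and (2),
$$r^2\|\mu\|^2\le\|f\|^2\le r\|\mu\|^2 .$$
Hence $0\le r\le1$, and so $|\int_\Sigma f|<2\pi$. Since $\int_\Sigma f\in2\pi i\mathbb Z$, we get $r=0$. Thus $f=0$.

*Step 2: on $\mathbb R\times\Sigma$, every solution has $f=0$.* The endomorphism $J=-\rho(\omega)/|\omega|$ is a parallel unitary involution. It commutes with $\rho(\omega)$ and fixes $\Psi_*$. Therefore $(B,\Psi)\mapsto(B,J\Psi)$ preserves the configuration space and the right side of (2). So it takes solutions to solutions.

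Let $\xi$ be a parallel unit vector field spanning $\ker\omega$. Then $J=\pm i\rho(\xi)$, so
$$D_BJ+JD_B=\mp2i\nabla_{B,\xi}.$$
Every solution therefore satisfies $\nabla_{B,\xi}\Psi=0$, and $f=\tau(\Psi)+\omega$ is invariant under the flow of $\xi$. This flow is a translation transverse to $\Sigma$, because $\mu\ne0$. As $f\in L^2$, it follows that $f=0$.

*Step 3: uniqueness.* In both cases (2) now gives $\tau(\Psi)=-\omega$ and $\nabla_B\Psi=0$. Write the spinor bundle as $S_*\otimes L$. The first equation says that $\Psi=\Psi_*\otimes\ell$ for a unit section $\ell$ of $L$. The second says that $\ell$ is parallel. On $\mathbb R\times\Sigma$, moreover, $\ell$ tends to $1$ at both ends. So $\ell$ identifies the (relative) spin$^c$ structure with the trivial one, and the solution with $(B_*,\Psi_*)$.

*Step 4: nondegeneracy.* Let $(b,\psi)$ solve the linearization of (1) at the constant solution. Substitute $(B_*+\varepsilon b,\Psi_*+\varepsilon\psi)$ into (2). The left side is $O(\varepsilon^4)$. The last term on the right vanishes by Stokes's theorem. The coefficient of $\varepsilon^2$ on the right is then a sum of squares, so
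$$(\psi\Psi_*^*+\Psi_*\psi^*)_0=0,\qquad \nabla_{B_*}\psi+b\otimes\Psi_*=0 .$$
The first equation gives $\psi=u\Psi_*$ for an imaginary function $u$. The second then gives $b=-du$. Thus $(b,\psi)$ is tangent to the gauge orbit.

So there is exactly one solution up to gauge, and it is nondegenerate. On $T$ this remains true after a small admissible perturbation, by compactness and the implicit function theorem. Each Floer complex is therefore one-dimensional over a field, and $\partial^2=0$ forces $\partial=0$. ∎

Define $\iota_\Sigma$ by $\iota_\Sigma(v)=1$.

## 4. Saddles are invertible

### Switching two necks

A *double neck* in $M$ is a pair of disjoint, positively oriented copies of $(-1,1)_s\times\Sigma$ on which $\omega=\mu+ds\wedge\lambda$. Cut both copies at a level $s=c$, and join the left part of each to the right part of the other. Call the result $M^\sharp$.

The manifold $M^\sharp$ has the same boundary as $M$. It again has a double neck, and $M^{\sharp\sharp}=M$. Different levels $c$ give the same $M^\sharp$: exchange the two necks between the two levels.

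### Slitting a cobordism

Put $I=[-1,1]_t$ and $Q=I\times(-1,1)_s$, with $t$ drawn vertically. A double neck in a cobordism $X$ is a pair of disjoint copies of $Q\times\Sigma$, on which $\omega_X=\mu+ds\wedge\lambda$, joining double necks in the two ends of $X$.

Let $\gamma\subset Q$ be a vertical segment. Define $X_\gamma$ by slitting both copies along $\gamma\times\Sigma$ and regluing crosswise. In other words, replace $Q\sqcup Q$ by the double cover of $Q$ with branch cut $\gamma$. This cover is a smooth surface, branched over those endpoints of $\gamma$ that lie in the interior of $Q$. The 2-form on the new piece is the pullback of $\mu+ds\wedge\lambda$.

Suppose a function $h$ on the cover agrees with $s$ outside a compact subset of the interior. Then
$$(\mu+dh\wedge\lambda)-(\mu+ds\wedge\lambda)=d\big((h-s)\lambda\big), \tag{3}$$
so replacing $s$ by $h$ does not change the morphism $X_\gamma$. In particular, **branch points can be moved freely**. Indeed, a compactly supported isotopy of the interior of $Q$ lifts to a diffeomorphism between the covers, and it changes the 2-form only as in (3).

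The *saddle* is
$$S_M=(I\times M)_\gamma:\ M\to M^\sharp ,$$
where $\gamma$ runs from an interior point $p$ up to the top edge. It is determined by the double cover branched at $p$, with its sheets labelled along the bottom and sides of $Q$. Hence it is independent of $p$.

**Proposition.** *If $M$ and $M^\sharp$ are decorated 3-manifolds, then $H(S_M)$ is an isomorphism.*

*Proof.* In the composite $S_{M^\sharp}\circ S_M$, the second slit undoes the first above the second branch point. So the composite is $(I\times M)_\gamma$, where $\gamma$ is the segment between the two branch points.

Choose a closed disc $D$ in the interior of $Q$, containing $\gamma$ in its interior. By (3) we may replace $s$, in both $I\times M$ and $(I\times M)_\gamma$, by one function on $Q$ that vanishes near $D$. The 2-form is then $\mu$ over a neighbourhood of $D$.

Over $D$, the cobordism $I\times M$ is $(D\sqcup D)\times\Sigma$. The cobordism $(I\times M)_\gamma$ is $A\times\Sigma$ there, where $A$ is the double cover of $D$ branched at two points, an annulus. Removing these pieces leaves the same cobordism in both cases:
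$$P:\ M\sqcup T\sqcup T\to M .$$
The removed pieces are cobordisms $\emptyset\to T\sqcup T$. They define vectors $z_{\rm discs}$ and $z_{\rm tube}$ in $H(T)\otimes H(T)$. By (F), for all $x\in H(M)$,
$$x=H(P)(x\otimes z_{\rm discs}),\qquad H(S_{M^\sharp})H(S_M)\,x=H(P)(x\otimes z_{\rm tube}). \tag{4}$$

We claim that $z_{\rm tube}\neq0$. Bend the cylinder $I\times S^1$ into an S shape and multiply by $(\Sigma,\mu)$. This factors the identity cobordism of $T$ as
$$T\to T\sqcup T\sqcup T\to T ,$$
where the first arrow induces $y\mapsto y\otimes z_{\rm tube}$. Since $H(T)\ne0$, the claim follows.

By the Lemma, $H(T)\otimes H(T)$ is a line. Hence $z_{\rm discs}=\kappa\,z_{\rm tube}$ for some $\kappa\in\mathcal R$, and (4) gives
$$\kappa\,H(S_{M^\sharp})\,H(S_M)=1 .$$
So $H(S_M)$ is injective and $H(S_{M^\sharp})$ is surjective. The same statement for $M^\sharp$ in place of $M$ shows that $H(S_M)$ is surjective. ∎

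## 5. Proof of the theorem

Let $Y$ and $Y'$ be composable along $\Sigma$. Their adjoining collars form a double neck in $Y\sqcup Y'$. Switching it joins the two inner parts to form $YY'$, and the two outer half-collars to form $e_\Sigma$:
$$(Y\sqcup Y')^\sharp=YY'\sqcup e_\Sigma .$$
By the Lemma and the Proposition,
$$m_{Y,Y'}=(1\otimes\iota_\Sigma)\circ H(S_{Y\sqcup Y'}):\ H(Y)\otimes H(Y')\to H(YY')$$
is an isomorphism. In particular, $m_{e,e}(v\otimes v)=c_\Sigma\,v$ for some $c_\Sigma\ne0$. Define
$$\alpha_{Y,Y'}=c_\Sigma^{-1}\,m_{Y,Y'} .$$
This is an isomorphism, and $\alpha(v\otimes v)=v$.

The same scalars occur on both sides of the naturality and associativity identities. So it suffices to check those two identities for $m$.

**Naturality.** Let $X:Y_0\to Y_1$ and $X':Y_0'\to Y_1'$ be 2-cells. Their adjoining collars form a double neck in $X\sqcup X'$. Consider the cobordisms
$$(XX'\sqcup 1_e)\circ S_{Y_0\sqcup Y_0'}\qquad\text{and}\qquad S_{Y_1\sqcup Y_1'}\circ(X\sqcup X').$$
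Each is $X\sqcup X'$ slit from one branch point up to the top edge. The branch point is near the bottom in the first and near the top in the second. Moving it shows that the two morphisms are equal. Now apply $H$, followed by $1\otimes\iota$.

**Associativity.** Let $Y,Y',Y''$ be composable along $\Sigma$ and $\Sigma'$. The collars of $Y'$ have width 2, so its incoming and outgoing boundaries are at distance at least 2. Its outer half-collars $[-1,0)\times\Sigma$ and $(0,1]\times\Sigma'$ are therefore disjoint.

Make the slit for $\Sigma$ at $s=-\frac12$, and the slit for $\Sigma'$ at $s=\frac12$. These slits lie over disjoint surfaces in $Y\sqcup Y'\sqcup Y''$. Performing the two saddles in either order gives $I\times(Y\sqcup Y'\sqcup Y'')$ with both slits made. This is a cobordism
$$Y\sqcup Y'\sqcup Y''\to YY'Y''\sqcup e_\Sigma\sqcup e_{\Sigma'} .$$
The order affects only the heights of the branch points, which do not matter, and the perturbation on $YY'Y''$. The two perturbations are related by the product cobordism $a$. Applying $H$, followed by $1\otimes\iota_\Sigma\otimes\iota_{\Sigma'}$, gives
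$$m\circ(m\otimes1)=H(a)\circ m\circ(1\otimes m).$$

**Units.** The map $U(x)=\alpha_{Y,e}(x\otimes v)$ is an automorphism of $H(Y)$. The associator of $(Y,e,e)$ is the identity of $Y$. So associativity gives
$$U^2(x)=\alpha\big(\alpha(x\otimes v)\otimes v\big)=\alpha\big(x\otimes\alpha(v\otimes v)\big)=U(x).$$
An invertible idempotent is the identity. Hence $\alpha_{Y,e}=1\otimes\iota$. The same calculation for $(e,e,Y)$ gives $\alpha_{e,Y}=\iota\otimes1$.

No step required the outermost surfaces to be nonempty. This proves the theorem. ∎

**Remark.** The double cover of a square branched at its centre is the octagon used in [W3]. So Wang's gluing map is also a multiple of $m$ by a scalar depending only on $\Sigma$. The unit axiom determines that scalar. Hence $\alpha$ is the same map as his, and the applications in [W3] are unchanged.
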